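\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\coker}{\operatorname{coker}}

\title{Quantum statistics on graphs from pairs of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the structure theorem for the first homology group of the configuration space of $n$ indistinguishable particles on a graph. Comparison with a Koszul complex splits this group into a free part of explicit rank and the cokernel of one map, which is defined on pairs of cycles of the graph and does not involve $n$. The map is block diagonal with respect to cuts at one or two vertices. For $3$-connected graphs its cokernel is cyclic, and the intersection form of a surface shows that it is $\bbZ$ in the planar case and $\bbZ_2$ otherwise. Neither discrete Morse theory nor Kuratowski's theorem is used.
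\end{abstract}

\section{Introduction}

When identical particles travel round a loop in their configuration space, the wavefunction may acquire a phase \cite{LM}. For $n$ particles on a graph $\Gamma$ the configuration space is
\[
C_n(\Gamma)=\{(x_1,\dots,x_n)\in\Gamma^{n}: x_i\neq x_j\text{ for }i\neq j\}/S_n,
\]
and the consistent choices of phases are the characters of $H_1(C_n(\Gamma))$. The structure theorem expresses this group, and hence the abelian quantum statistics, through the connectivity and planarity of $\Gamma$.

The theorem is due to Ko and Park \cite[Theorem 3.16]{KP}, who reduced the boundary matrix of a discrete Morse complex. Harrison, Keating, Robbins and Sawicki \cite{HKRS}, \cite[Chapter 2]{Saw} gave a second proof by following relations among exchanges on Y-subgraphs. Their argument needs a spanning set obtained from Morse theory, Tutte's wheel theorem, Kuratowski's theorem with calculations for $K_5$ and $K_{3,3}$, and separate counts for star and fan graphs. The simplest earlier proof known to us, and the closest to ours, is that of An, Drummond-Cole and Knudsen \cite[Section 5 and Appendix C]{ADK}. It starts from \'Swi\k{a}tkowski's chain complex \cite{Sw}. It then works with star and loop classes, with relations coming from small subgraphs, and with exact sequences for the removal of a vertex.

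We start from the same complex, and observe that it differs from a Koszul complex only in degrees two and higher. One exact sequence then gives a presentation of $H_1(C_n(\Gamma))$ for every $\Gamma$ and every $n\ge2$, and accounts for all the dependence on $n$. There is no need to find generators first, or to prove afterwards that no relations have been missed. Each kind of cut is handled by expanding the exterior square of a direct sum. Planarity is decided by constructing an embedding from the group itself, so no forbidden subgraphs appear. Apart from textbook facts on homology and surfaces, we quote only the chain model and Menger's theorem.

Several ideas are borrowed. The decomposition of the graph is that of \cite{KP}, and relations of the kind used in Section \ref{sec:Y} occur in \cite{HKRS,ADK}. Our map on pairs of cycles is an alternating relative of the intersection form which Barnett and Farber \cite{BF} introduced for two distinguishable particles. Lemma \ref{lem:surface} is a local formula for intersection numbers, of the type familiar from Thurston's form on train tracks \cite{PH}. Detecting planarity through the intersection form of a surface is also a known device; see \cite{CN}, and \cite{LPS} for a related criterion using theta subgraphs.

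The plan of the paper is as follows. Section \ref{sec:statement} states the theorem, and Section \ref{sec:model} describes the chain model. In Section \ref{sec:presentation} we derive the presentation. We evaluate it for $3$-, $2$- and $1$-connected graphs in Sections \ref{sec:three}, \ref{sec:two} and \ref{sec:one}, the last of which completes the proof.

\section{Quantum statistics on graphs}\label{sec:statement}

In this section we fix our conventions and state the result. Graphs are finite and connected, and have at least one edge. Multiple edges are allowed. Loops are removed by subdivision, which does not change $C_n(\Gamma)$. Homology has integer coefficients, and $\beta_1$ is the first Betti number of $\Gamma$.

For a set $X$ of vertices, the \emph{$X$-components} of $\Gamma$ are the closures of the connected components of the topological space $\Gamma\setminus X$. In particular, an edge joining $x$ to $y$ is by itself an $\{x,y\}$-component.

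\paragraph{One-vertex cuts.}
Let $\nu=\nu(v)$ be the valency of a vertex $v$, and $\mu=\mu(v)$ the number of $\{v\}$-components. Put
\begin{equation}\label{eq:N1}
N_1(v,n)=(\nu-2)\binom{n+\mu-2}{\mu-1}-\binom{n+\mu-2}{\mu-2}-(\nu-\mu-1),
\qquad N_1=\sum_v N_1(v,n).
\end{equation}
With the convention $\binom{m}{-1}=0$, only \emph{cut vertices}, those with $\mu\ge2$, contribute. Splitting at all cut vertices breaks $\Gamma$ into \emph{blocks}. A block is either a single edge or is \emph{$2$-connected}, meaning that it has at least two edges and no cut vertex.

\paragraph{Two-vertex cuts.}
In a $2$-connected graph every $\{x,y\}$-component contains both $x$ and $y$. Let $\mu(x,y)$ be the number of these components. We call $\{x,y\}$ a \emph{$2$-cut} if $\mu(x,y)\ge3$, or if $\mu(x,y)=2$ and neither component is a single edge. Adding a new edge $xy$ to each component gives the \emph{marked components}, which are $2$-connected and have fewer edges than the original graph.

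A $2$-connected graph with no $2$-cut is a cycle or is \emph{$3$-connected}: it is simple, has at least four vertices, and stays connected when any two vertices are deleted. So we may split the blocks repeatedly into marked components until each piece is a cycle or a subdivision of a $3$-connected graph. Fix any such decomposition. Let $N_2$ be the sum of $\binom{\mu(x,y)-1}{2}$ over the $2$-cuts used, and let $N_3$ and $N_3'$ be the numbers of planar and non-planar $3$-connected pieces.

\begin{theorem}[Ko--Park]\label{thm:main}
For every graph $\Gamma$ and every $n\ge2$,
\[
H_1(C_n(\Gamma))\cong\bbZ^{\beta_1+N_1+N_2+N_3}\oplus\bbZ_2^{N_3'}.
\]
\end{theorem}

The summand $\bbZ^{\beta_1}$ accounts for Aharonov--Bohm phases, and the rest for quantum statistics. For a $2$-connected graph $N_1=0$, so the group does not depend on $n$. A $3$-connected graph carries one anyon phase if it is planar, and only the Bose/Fermi alternative if it is not.

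\section{Graph configuration spaces}\label{sec:model}

Here we describe the chain model for $C_n(\Gamma)$, in a form which displays the Koszul complex containing it.

\subsection{Koszul complexes}

Let $\delta:W\to F$ be a homomorphism of finitely generated free abelian groups. Its \emph{Koszul complex} is $K(\delta)=\Sym F\otimes\Lambda W$. The differential $\partial$ is the $\Sym F$-linear graded derivation with $\partial w=\delta(w)$ for $w\in W$. The homological degree is the exterior degree. The \emph{weight} is the sum of the polynomial and exterior degrees, and is preserved by $\partial$. The following fact is standard.

\begin{lemma}\label{lem:koszul}
Suppose $\coker\delta$ is infinite cyclic, generated by the class of $t\in F$. For $n\geq i$, the map $\alpha\mapsto t^{n-i}\alpha$ identifies $\Lambda^i(\ker\delta)$ with the weight $n$ part of $H_i(K(\delta))$.
\end{lemma}

\begin{proof}
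Choose a basis $\xi_1,\dots,\xi_r$ of a complement of $\ker\delta$ in $W$. Then $t$ and the elements $x_j=\delta(\xi_j)$ form a basis of $F$. Hence $K(\delta)$ is the tensor product of $\bbZ[t]\otimes\Lambda(\ker\delta)$, with zero differential, and the complexes $\bbZ[x_j]\xi_j\to\bbZ[x_j]$. Each of the latter is the direct sum of $\bbZ\cdot1$ and a contractible complex.
\end{proof}

\subsection{The \'Swi\k{a}tkowski complex}

Let $\bbZ E$ be the free abelian group on the edges of $\Gamma$, so that $\Sym\bbZ E$ is the polynomial ring $\bbZ[E]$. For a vertex $v$, let $W_v$ be the group of integer combinations of the edges at $v$ whose coefficients sum to zero. Form the external direct sum $W=\bigoplus_vW_v$, and let $\delta:W\to\bbZ E$ be the map which is the inclusion on each $W_v$. Write $K=K(\delta)$.

Let $S\subset K$ be the $\bbZ[E]$-span of the products $w_1\wedge\dots\wedge w_k$, $k\ge0$, whose factors lie in the groups $W_v$ of $k$ \emph{distinct} vertices. This is a subcomplex, called the reduced \'Swi\k{a}tkowski complex. An edge variable stands for a particle resting on that edge, and $b-a\in W_v$ for a particle passing through $v$ from $a$ to $b$.

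\begin{theorem}[{\cite{Sw}, \cite[Theorem 4.5 and Proposition 4.9]{ADK}}]\label{thm:model}
The homology of the weight $n$ part of $S$ is isomorphic to $H_*(C_n(\Gamma))$.
\end{theorem}

\subsection{Cycles}

Put $Z=\ker\delta$. An element $z=(z_v)$ of $W$ lies in $Z$ exactly when each edge has opposite coefficients at its two ends. Thus $Z$ is the cycle group $H_1(\Gamma)\cong\bbZ^{\beta_1}$, and $z_v$ records the flow out of $v$ along each edge. A simple cycle which enters $v$ along $a$ and leaves along $b$ has $z_v=b-a$. Since $\Gamma$ is connected, $\coker\delta\cong\bbZ$, generated by any edge.

Let $U_v=\{z_v:z\in Z\}\subseteq W_v$. We need a second description of this group. Let $F_v$ be the free abelian group on the $\{v\}$-components, and let $\pi_v:\bbZ E\to F_v$ send each edge to its component. Two edges lie in the same component exactly when they are joined by a chain of edges in which consecutive terms share a vertex other than $v$. Therefore
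\begin{equation}\label{eq:pi}
\ker\pi_v=\sum_{u\neq v}\delta(W_u).
\end{equation}
Let $\delta_v:W_v\to F_v$ be the restriction of $\pi_v\delta$. By \eqref{eq:pi}, an element of $W_v$ lies in $\ker\delta_v$ exactly when it extends to an element of $\ker\delta$. So $\ker\delta_v=U_v$. Every component contains an edge at $v$, so $\coker\delta_v\cong\bbZ$, generated by any component. It follows that $U_v$ has rank $\nu(v)-\mu(v)$.

\section{A presentation of $H_1(C_n(\Gamma))$}\label{sec:presentation}

In this section we reduce Theorem \ref{thm:main} to the calculation of a group which does not involve $n$.

\begin{definition}
The group $A(\Gamma)$ is the cokernel of
\[
\Phi_\Gamma:\Lambda^2Z\longrightarrow\bigoplus_v\Lambda^2U_v,
\qquad z\wedge z'\longmapsto\sum_v z_v\wedge z'_v .
\]
\end{definition}

\begin{theorem}\label{thm:presentation}
For $n\ge2$ we have $H_1(C_n(\Gamma))\cong\bbZ^{\beta_1+N_1}\oplus A(\Gamma)$.
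\end{theorem}

\begin{proof}
All complexes are taken in weight $n$ when we compute homology or ranks. The quotient $Q=K/S$ vanishes in degrees $0$ and $1$, so there is an exact sequence
\begin{equation}\label{eq:les}
H_2(K)\longrightarrow H_2(Q)\longrightarrow H_1(S)\longrightarrow H_1(K)\longrightarrow0 .
\end{equation}
By Lemma \ref{lem:koszul}, $H_2(K)=\Lambda^2Z$ and $H_1(K)=Z$.

To find $H_2(Q)$, note that $Q_2=\bigoplus_v\bbZ[E]\otimes\Lambda^2W_v$. Over $\bbZ[E]$, the group $Q_3$ is spanned by the $\Lambda^3W_v$ and by the products $w\wedge\alpha$ with $w\in W_u$, $\alpha\in\Lambda^2W_v$ and $u\ne v$. The boundary of such a product in $Q$ is $\delta(w)\alpha$, because $w\wedge\partial\alpha\in S$. By \eqref{eq:pi}, dividing by these boundaries replaces $\bbZ[E]$ by $\Sym F_v$ in the summand indexed by $v$. Writing $K^v=K(\delta_v)$, we obtain
\[
H_2(Q)=\bigoplus_v K^v_2/\partial K^v_3 .
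\]
The map $\partial:K^v_2/\partial K^v_3\to K^v_1$ has free image. Its kernel is $H_2(K^v)$, which is $\Lambda^2U_v$ by Lemma \ref{lem:koszul}. Hence
\[
K^v_2/\partial K^v_3=\Lambda^2U_v\oplus L_v,\qquad L_v\cong\partial K_2^v .
\]
The groups $K^v_1$ and $K^v_0$ have ranks $(\nu-1)\binom{n+\mu-2}{\mu-1}$ and $\binom{n+\mu-1}{\mu-1}$. By Lemma \ref{lem:koszul}, $H_1(K^v)$ and $H_0(K^v)$ have ranks $\nu-\mu$ and $1$. So $L_v$ is free of rank
\[
(\nu-1)\binom{n+\mu-2}{\mu-1}-\binom{n+\mu-1}{\mu-1}+1-(\nu-\mu),
\]
which equals $N_1(v,n)$ by Pascal's rule.

Let $t$ be an edge. The first map of \eqref{eq:les} sends $t^{n-2}z\wedge z'$ to $\sum_v\pi_v(t)^{n-2}z_v\wedge z'_v$. In other words it is $\Phi_\Gamma$, with values in the summand $\bigoplus_v\Lambda^2U_v$. Its cokernel is therefore $A(\Gamma)\oplus\bbZ^{N_1}$. Since $Z$ is free, the extension given by \eqref{eq:les} splits, and Theorem \ref{thm:model} completes the proof.
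\end{proof}

At a vertex of valency two $\Lambda^2U_v=0$, so $A(\Gamma)$ is unchanged by subdivision.

\paragraph{Three examples.}
\begin{itemize}
\item For a cycle, every $\Lambda^2U_v$ vanishes. Hence $A=0$ and $H_1(C_n(\Gamma))\cong\bbZ$.
\item For a tree, $Z=0$. Hence $A=0$ and $H_1(C_n(\Gamma))\cong\bbZ^{N_1}$. The Y-graph, for instance, has $N_1=\binom n2$.
\item Let $\Theta_\mu$ consist of two vertices $x,y$ joined by $\mu$ edges. The maps $Z\to U_x$ and $Z\to U_y$ are isomorphisms, so $\Phi$ is the diagonal map $\Lambda^2Z\to\Lambda^2Z\oplus\Lambda^2Z$. As $Z$ has rank $\mu-1$,
\begin{equation}\label{eq:theta}
A(\Theta_\mu)\cong\bbZ^{\binom{\mu-1}{2}}.
\end{equation}
\end{itemize}

\section{$3$-connected graphs}\label{sec:three}

Throughout this section $\Gamma$ is $3$-connected. We first show that $A(\Gamma)$ is cyclic, and then determine its order. We use Menger's theorem in two forms \cite[Section 3.3]{Di}. If no set of fewer than $k$ vertices meets every path between two sets of vertices, then the sets are joined by $k$ disjoint paths. Any two vertices of a $k$-connected graph are joined by $k$ internally disjoint paths.

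\subsection{Relations between Y-exchanges}\label{sec:Y}

There are no cut vertices, so $U_v=W_v$. We name each edge at $v$ by its other endpoint. For distinct neighbours $a,b,c$ of $v$ put
\[
Y_v(a,b,c)=(b-a)\wedge(c-a)=a\wedge b+b\wedge c+c\wedge a\ \in\Lambda^2W_v .
\]
This element is alternating in $a,b,c$, and its boundary in $K$ is the exchange of two particles on the corresponding Y-subgraph. For fixed $a$ the differences $b-a$ form a basis of $W_v$. So the elements $Y_v(a,b,c)$, one for each unordered pair $\{b,c\}$, form a basis of $\Lambda^2W_v$. We write $\equiv$ for equality in $A(\Gamma)$.

Let $a,b,c,d$ be distinct neighbours of $v$. Call the pairing $ab|cd$ \emph{linked} if there are disjoint paths from $a$ to $b$ and from $c$ to $d$ which avoid $v$.

\begin{lemma}\label{lem:linked}
At least two of the pairings $ab|cd$, $ac|bd$, $ad|bc$ are linked. If $ab|cd$ is linked, then $Y_v(a,b,c)\equiv Y_v(a,b,d)$.
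\end{lemma}

\begin{proof}
After $v$ is deleted, no single vertex meets all paths from $\{a,b\}$ to $\{c,d\}$. By Menger's theorem one of $ac|bd$ and $ad|bc$ is linked. By symmetry this holds for any two of the three pairings, which proves the first claim.

If $ab|cd$ is linked, the two paths close up to cycles $z,z'$ which meet only at $v$. With suitable orientations,
\[
\Phi_\Gamma(z\wedge z')=(b-a)\wedge(d-c)=Y_v(a,b,d)-Y_v(a,b,c).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cyclic}
The group $A(\Gamma)$ is generated by one element $\eta$, and $Y_v(a,b,c)\equiv\pm\eta$ for all $v,a,b,c$.
\end{lemma}

\begin{proof}
We claim that $Y_v(a,b,c)\equiv\pm Y_v(a,b,d)$ for any distinct neighbours $a,b,c,d$ of $v$. If $ab|cd$ is linked, this is Lemma \ref{lem:linked}. Otherwise $ac|bd$ and $ad|bc$ are both linked, and
\[
Y_v(a,c,b)\equiv Y_v(a,c,d)=-Y_v(a,d,c)\equiv-Y_v(a,d,b).
\]
This proves the claim. Changing one neighbour at a time, we see that all the elements $Y_v(a,b,c)$ at a given vertex agree up to sign in $A(\Gamma)$.

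Now take two vertices $u,v$, and three internally disjoint paths $p_1,p_2,p_3$ from $u$ to $v$. Put $z=p_2-p_1$ and $z'=p_3-p_1$. At any other vertex $w$, the elements $z_w$ and $z'_w$ are multiples of a common element, so $z_w\wedge z'_w=0$. Hence $\Phi_\Gamma(z\wedge z')$ has the form $Y_u(a,b,c)+Y_v(a',b',c')$. The elements at $u$ therefore agree up to sign with those at $v$.
\end{proof}

\subsection{Planar and non-planar graphs}

Choose a linear order of the edges at each vertex. Thicken the vertices to oriented discs, and the edges to bands attached anticlockwise in the chosen orders, compatibly with the orientations. Capping the boundary circles gives a closed oriented surface $\Sigma\supset\Gamma$, and $Z\to H_1(\Sigma)$ is onto. We write $z\cdot z'$ for the intersection number on $\Sigma$.

The orders also define a homomorphism $\omega:\bigoplus_v\Lambda^2W_v\to\bbZ$, by the rule $\omega(a\wedge b)=1$ for edges $a<b$ at a common vertex. It is onto, because $\omega(Y_v(a,b,c))=1$ when $a<b<c$.

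\begin{lemma}\label{lem:surface}
For all $z,z'\in Z$ we have $\omega(\Phi_\Gamma(z\wedge z'))=2\,z\cdot z'$.
\end{lemma}

\begin{proof}
Draw $z$ on $\Gamma$, whose edges run along the middles of the bands and then radially to the centres of the discs. Draw $2z'$ as follows. In each band take two parallel strands, one on either side of the edge, each with the multiplicity of that edge in $z'$. In the disc at $v$, choose a point just before the first band, and join it to each strand by an arc running anticlockwise near the boundary. The result is a cycle, since the coefficients $z'_v(b)$ of $z'_v$ sum to zero. It is homologous to $2z'$, as one sees by retracting the discs and bands onto $\Gamma$.

All crossings lie in the discs. At $v$, the edge $a$ is crossed anticlockwise by the arcs to both strands of each later edge, and by the arc to one of its own strands. Their total multiplicity is
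\[
z'_v(a)+2\sum_{b>a}z'_v(b)=\sum_{b>a}z'_v(b)-\sum_{b<a}z'_v(b).
\]
Multiplying by $z_v(a)$ and summing over $a$ gives $\omega(z_v\wedge z'_v)$. Now sum over $v$.
\end{proof}

\begin{theorem}\label{thm:three}
For a $3$-connected graph, $A(\Gamma)\cong\bbZ$ if $\Gamma$ is planar, and $A(\Gamma)\cong\bbZ_2$ otherwise.
\end{theorem}

\begin{proof}
Suppose $\Gamma$ is planar, and read the orders from a plane drawing. The discs and bands then lie in the plane, so all intersection numbers vanish. By Lemma \ref{lem:surface}, $\omega$ induces a surjection of the cyclic group $A(\Gamma)$ onto $\bbZ$. Hence $A(\Gamma)\cong\bbZ$.

Suppose $\Gamma$ is not planar. For any choice of orders, Lemma \ref{lem:surface} shows that $\omega$ induces a surjection $A(\Gamma)\to\bbZ_2$. It remains to prove that $2\eta=0$, so assume that $\eta\ne-\eta$.

At each vertex $v$ choose a neighbour $a$ to come first. For the other neighbours, declare $b<c$ when $Y_v(a,b,c)\equiv\eta$. By Lemma \ref{lem:cyclic}, exactly one of $b<c$ and $c<b$ holds. To check transitivity, suppose that $b<c<d<b$. Some pairing of $a,b,c,d$ is linked, and by cyclic symmetry in $b,c,d$ we may assume that it is $ab|cd$. Lemma \ref{lem:linked} then gives $Y_v(a,b,d)\equiv Y_v(a,b,c)\equiv\eta$, contrary to $d<b$. So we have a linear order at every vertex.

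Form $\Sigma$ and $\omega$ from these orders. Then $\alpha\equiv\omega(\alpha)\eta$ for every $\alpha\in\bigoplus_v\Lambda^2W_v$, because this holds for the basis elements $Y_v(a,b,c)$ with $a$ first and $b<c$. As $\Gamma$ is not planar, $\Sigma$ has positive genus, so there are $z,z'\in Z$ with $z\cdot z'=1$. Taking $\alpha=\Phi_\Gamma(z\wedge z')$ and applying Lemma \ref{lem:surface}, we get $2\eta=0$. This contradiction finishes the proof.
\end{proof}

\section{$2$-connected graphs}\label{sec:two}

We now determine the effect of a $2$-cut on $A(\Gamma)$, removing one component at a time. For a graph $G$, let $G+xy$ denote $G$ with a new edge from $x$ to $y$.

\begin{lemma}\label{lem:twocut}
Suppose $\Gamma$ has at least two $\{x,y\}$-components, each containing both $x$ and $y$. Let $\Gamma'$ be one of them, and $\Gamma''$ the union of the others. Then
\[
A(\Gamma)\cong A(\Gamma'+xy)\oplus A(\Gamma''+xy).
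\]
\end{lemma}

\begin{proof}
Choose simple paths $p'\subset\Gamma'$ and $p''\subset\Gamma''$ from $x$ to $y$, and let $p$ be the cycle $p'-p''$. The subgraphs $G'=\Gamma'\cup p''$ and $G''=\Gamma''\cup p'$ are subdivisions of $\Gamma'+xy$ and $\Gamma''+xy$. Write $Z',U'_v$ and $Z'',U''_v$ for the groups belonging to $\Gamma'$ and $\Gamma''$.

A cycle of $\Gamma$ carries some net flow from $x$ to $y$ through $\Gamma'$. Subtracting that multiple of $p$ leaves an element of $Z'\oplus Z''$. Hence
\[
Z=Z'\oplus\bbZ p\oplus Z'',\qquad U_v=U'_v\oplus\bbZ p_v\oplus U''_v\quad(v=x,y).
\]
The second sum is direct because $U'_v$ and $U''_v$ involve different edges, and the coefficients of the edges of $\Gamma'$ sum to $0$ on both groups but to $\pm1$ on $p_v$. In each decomposition the first two summands make up the corresponding group for $G'$, and the last two make up the group for $G''$. Taking exterior squares,
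\begin{align*}
\Lambda^2Z&=\Lambda^2Z(G')\oplus\Lambda^2Z(G'')\oplus(Z'\otimes Z''),\\
\Lambda^2U_v&=\Lambda^2U_v(G')\oplus\Lambda^2U_v(G'')\oplus(U'_v\otimes U''_v)\qquad(v=x,y).
\end{align*}
At any other vertex $v$ of $\Gamma'$ the cycles in $Z''$ vanish and $U_v=U_v(G')$, while in $G''$ the vertex is absent or has valency two. The same holds with the two sides exchanged. Therefore $\Phi_\Gamma=\Phi_{G'}\oplus\Phi_{G''}\oplus\psi$, where
\[
\psi:Z'\otimes Z''\to(U'_x\otimes U''_x)\oplus(U'_y\otimes U''_y),\qquad
\psi(z'\otimes z'')=(z'_x\otimes z''_x,\ z'_y\otimes z''_y).
\]

It remains to see that $\psi$ is onto. Since $\Gamma'\setminus\{x,y\}$ is connected, any two edges of $\Gamma'$ at $x$ lie on a simple cycle of $\Gamma'$ which avoids $y$. So every element of $U'_x$ is $z'_x$ for some $z'\in Z'$ with $z'_y=0$. Letting $z''$ range over $Z''$, we find that the image of $\psi$ contains the first summand. By symmetry it contains the second.
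\end{proof}

\begin{theorem}\label{thm:two}
If $\{x,y\}$ is a $2$-cut of a $2$-connected graph $\Gamma$, with marked components $\tilde\Gamma_1,\dots,\tilde\Gamma_\mu$, then
\[
A(\Gamma)\cong\bbZ^{\binom{\mu-1}{2}}\oplus\bigoplus_{i=1}^{\mu}A(\tilde\Gamma_i).
\]
\end{theorem}

\begin{proof}
Lemma \ref{lem:twocut} splits off one $A(\tilde\Gamma_i)$ and replaces the corresponding component by a single edge. After this has been done for all $\mu$ components, the graph that remains is $\Theta_\mu$. Now use \eqref{eq:theta}.
\end{proof}

\section{$1$-connected graphs}\label{sec:one}

The contribution $N_1$ of the cut vertices was already separated in Theorem \ref{thm:presentation}. We only have to check that they add nothing to $A(\Gamma)$.

\begin{lemma}\label{lem:onecut}
If $\Gamma$ is the union of subgraphs $\Gamma'$ and $\Gamma''$ which meet in a single vertex $x$, then $A(\Gamma)\cong A(\Gamma')\oplus A(\Gamma'')$.
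\end{lemma}

\begin{proof}
With the notation of the previous section, $Z=Z'\oplus Z''$ and $U_x=U'_x\oplus U''_x$. Every other vertex belongs to only one side. Taking exterior squares gives $\Phi_\Gamma=\Phi_{\Gamma'}\oplus\Phi_{\Gamma''}\oplus\psi$, where $\psi:Z'\otimes Z''\to U'_x\otimes U''_x$ is a tensor product of two surjections. Hence $\psi$ is onto.
\end{proof}

\paragraph{The final formula.}
By Lemma \ref{lem:onecut}, $A(\Gamma)$ is the direct sum of the groups of the blocks. Apply Theorem \ref{thm:two} at each $2$-cut of the chosen decomposition. The cuts contribute $\bbZ^{N_2}$ in total, and single edges and cycles contribute nothing. By Theorem \ref{thm:three}, each $3$-connected piece contributes $\bbZ$ if it is planar and $\bbZ_2$ if it is not. Thus
\[
A(\Gamma)\cong\bbZ^{N_2+N_3}\oplus\bbZ_2^{N_3'} .
\]
Substituting this in Theorem \ref{thm:presentation} proves Theorem \ref{thm:main}. \qed

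\begin{thebibliography}{99}

\bibitem{ADK} B. H. An, G. C. Drummond-Cole and B. Knudsen, Subdivisional spaces and graph braid groups, \emph{Doc. Math.} 24 (2019), 1513--1583.

\bibitem{BF} K. Barnett and M. Farber, Topology of configuration space of two particles on a graph, I, \emph{Algebr. Geom. Topol.} 9 (2009), 593--624.

\bibitem{CN} G. Cairns and Y. Nikolayevsky, Bounds for generalized thrackles, \emph{Discrete Comput. Geom.} 23 (2000), 191--206.

\bibitem{Di} R. Diestel, \emph{Graph Theory}, 5th edition, Springer, 2017.

\bibitem{HKRS} J. M. Harrison, J. P. Keating, J. M. Robbins and A. Sawicki, $n$-particle quantum statistics on graphs, \emph{Commun. Math. Phys.} 330 (2014), 1293--1326.

\bibitem{KP} K. H. Ko and H. W. Park, Characteristics of graph braid groups, \emph{Discrete Comput. Geom.} 48 (2012), 915--963.

\bibitem{LM} J. M. Leinaas and J. Myrheim, On the theory of identical particles, \emph{Nuovo Cimento B} 37 (1977), 1--23.

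\bibitem{LPS} L. Lov\'asz, J. Pach and M. Szegedy, On Conway's thrackle conjecture, \emph{Discrete Comput. Geom.} 18 (1997), 369--376.

\bibitem{PH} R. C. Penner and J. L. Harer, \emph{Combinatorics of Train Tracks}, Princeton University Press, 1992.

\bibitem{Saw} A. Sawicki, \emph{Topology of graph configuration spaces and quantum statistics}, PhD thesis, University of Bristol, arXiv:1408.7002.

\bibitem{Sw} J. \'Swi\k{a}tkowski, Estimates for homological dimension of configuration spaces of graphs, \emph{Colloq. Math.} 89 (2001), 69--79.

\end{thebibliography}

\end{document}
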